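\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oC}{\overline{C}}
\newcommand{\oK}{\overline{K}}
\newcommand{\oF}{\overline{F}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
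\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\def \GL{\operatorname{GL}}
\def \Gal{\operatorname{Gal}}
\def \Lie{\operatorname{Lie}}
\def \End{\operatorname{End}}
\def \Ad{\operatorname{Ad}}
\def \ad{\operatorname{ad}}

\begin{document}

\Large
\centerline{\bf Matzat's conjecture for real function fields}
\normalsize
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The absolute differential Galois group of a function field in one variable is known to be free when the constants are algebraically closed. In this paper, we determine it when the constants form a real closed field $C$. We prove that the differential modules over a real function field $K$ form the same tensor category as the $C(i)$-vector spaces endowed with a locally constant family of real structures, indexed by the orderings of $K$, and with a family of automorphisms subject to no relation. The real structures give the real Picard-Vessiot extensions. If $K$ is not real, we obtain a free category, in which every finitely generated Tannakian category over $C$ occurs. On the way, we prove a structure theorem for arbitrary constants of characteristic zero. It describes the differential modules over $\Q(x)$, over any finitely generated differential field and over the field of real meromorphic functions in terms of the ordinary absolute Galois group.
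\end{abstract}

\tableofcontents

\section{Introduction}

The absolute differential Galois group of a differential field $K$ collects the Galois groups of all homogeneous linear differential equations over $K$. To know it is to know the tensor category $\cD(K)$ of differential modules over $K$. Matzat conjectured that, for a function field in one variable with algebraically closed field of constants $C$, it is the free proalgebraic group on $|C|$ generators. This means that $\cD(K)$ is equivalent to the category of finite dimensional $C$-vector spaces with $|C|$ automorphisms, almost all equal to the identity. Bachmayr, Harbater, Hartmann and Wibmer \cite{BHHW} proved the conjecture for $C(x)$ when $C$ has infinite transcendence degree. The general case is due to Wibmer \cite{W2} and to Feng and Wibmer \cite{FW}. A regular singular version, again with algebraically closed constants, has been obtained by Bell and Wibmer \cite{BW}.

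For other constants a Picard-Vessiot extension may fail to exist, as Seidenberg \cite{Sei} showed over the function field of a real conic without real points. Crespo, Hajto and Sowa \cite{CHS} proved that a real one exists whenever $K$ is real and $C$ is real closed. Crespo, Hajto and van der Put \cite{CHP} proved that each ordering of $K$ singles out exactly one (see \cite{KP} for more general constants). As for the groups, Dyckerhoff \cite{Dy} realized every real linear algebraic group over $\R(x)$, and Bachmayr, Harbater, Hartmann and Pop \cite{BHHP} solved split embedding problems over $C(x)$ for large fields $C$ of infinite transcendence degree. These results do not determine $\cD(K)$, even for $K=\R(x)$. Nor can Matzat's statement be carried over literally, because the orderings obstruct embedding problems. For instance, $\R(\sqrt{x})|\R(x)$ lies in no cyclic extension of degree four. In ordinary Galois theory, the right statement was found by Krull and Neukirch \cite{KN} and by Haran and Jarden \cite{HJ1}, \cite{HJ2}: besides free generators, the group has one involution for each ordering.

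In this paper we prove the corresponding statement for differential equations (Theorem \ref{main}). Let $K$ be a real function field in one variable with real closed field of constants $C$. \emph{Then $\cD(K)$ is equivalent to the category of finite dimensional $C(i)$-vector spaces with an antilinear involution $\sigma_\xi$ for each ordering $\xi$ of $K$, locally constant in $\xi$, and with $|C|$ linear automorphisms, almost all equal to the identity.} No further relation is imposed. The fixed vectors of $\sigma_\xi$ are the solutions in the real Picard-Vessiot extension attached to $\xi$. If $K$ is not real, the involutions are replaced by one arbitrary antilinear automorphism. It follows that Seidenberg's field carries every possible obstruction to the existence of Picard-Vessiot extensions: each finitely generated Tannakian category over $\R$ comes from an equation over it.

The greater part of the proof needs no hypothesis on the constants. Let $K$ be any differential field which is finitely differentially generated over its field of constants $C\neq K$, and let $\Gamma$ be its ordinary absolute Galois group. We show that \emph{$\cD(K)$ is equivalent to the category of semilinear representations of $\Gamma$ over $\oC$ with $|K|$ arbitrary linear endomorphisms, almost all zero} (Theorem \ref{structure}). This applies to $\Q(x)$, to $\Q_p(x)$ and to $\R(x_1,\dots,x_n)$ with any nonzero $\R$-derivation. It also holds for the field of real meromorphic functions. For algebraically closed constants, our arguments give a proof of Matzat's original conjecture which uses neither patching nor specialization of differential equations.

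The equivalences are built by a back-and-forth argument. This method goes back to Iwasawa and was developed for proalgebraic groups in \cite{W1}. As there may be no fibre functor over $C$, we apply it to categories with a fibre functor over $K$, and we need to modify a connection in two opposite directions. In Section \ref{finite} we make its Galois group finite. This is a differential counterpart of the reduction of torsors to finite subgroups (see \cite{BS}, \cite{CGR} and Serre's argument in \cite{CHP}). In Section \ref{arb} we make its Galois group as large as possible by prescribing poles at new points. The use of local data for this purpose is familiar from the constructive inverse problem (see \cite{CMS}), and one of our local models is the irregular singularity of Frenkel and Gross \cite{FG}. In Section \ref{realsec} a second back-and-forth argument, which keeps track of all orderings at once, leads to the real theorem. The equivalences obtained depend on choices and are not canonical.

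All fields will have characteristic $0$ and all differential fields will be ordinary. An overline denotes an algebraic closure. Our references are \cite{PS} for differential Galois theory, \cite{De} and \cite{Sa} for Tannakian categories, \cite{Bo} for algebraic groups and \cite{BCR} for real fields.

\section{Preliminaries}

\subsection{Tannakian categories}

Tannakian categories over a field $C$ are not assumed to be neutral. Tensor functors are exact and $C$-linear. A \emph{subcategory} will always be strictly full, contain the unit object and be closed under sums, tensor products, duals and subquotients. We write $\langle\cdots\rangle$ for the subcategory generated by given objects. A \emph{construction} on an object $M$ is a finite sum of objects $M^{\otimes a}\otimes (M^*)^{\otimes b}$.

Let $\cT$ be a Tannakian category with a fibre functor $\rho$ over some extension field of $C$. We denote by $G(\cT)$ the affine group scheme of tensor automorphisms of $\rho$. Its Lie algebra consists of the endomorphisms of $\rho$ which act on tensor products by Leibniz's rule. The group $G(\cT)$ is the projective limit of the algebraic groups $G(M):=G(\langle M\rangle)\subset \GL(\rho M)$, and we put $\fg(M)=\Lie G(M)$. The object $M$ is \emph{finite} if $G(M)$ is finite. This does not depend on $\rho$, and the finite objects form a subcategory $\cT^f$. The following facts are standard (see \cite{De}, Sections 1 and 8, \cite{Sa}, Chapter III, and \cite{BV}, Section 3).

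\begin{proposition}\label{tann}
\begin{enumerate}[1.]
\item Let $\Phi:\cT\to\cU$ be a tensor functor commuting with given fibre functors. The induced morphism $G(\cU)\to G(\cT)$ is surjective if and only if $\Phi$ is an equivalence onto a subcategory. We then call $\Phi$ an \emph{embedding}.
\item $G(M)$ is the subgroup of $\GL(\rho M)$ which stabilizes $\rho P$ for every subobject $P$ of a construction on $M$.
\item Let $N$ be the kernel of $G(\cT)\to G(\cS)$ for a subcategory $\cS$. The Lie algebra of the image of $N$ in $G(M)$ is $\rho P$ for a subobject $P$ of $M\otimes M^*$. If $\cS=\cT^f$, then $N$ is the identity component $G(\cT)^0$.
\item The tensor isomorphisms between two fibre functors over the same $C$-algebra form a torsor under the automorphism group of either of them.
\end{enumerate}
\end{proposition}

\begin{definition}\label{simple}
A \emph{simple extension} is a pair $\cS\subset\cT$ such that $\cT^f\subset \cS$ and $\cT=\langle \cS,M\rangle$ for some object $M$.
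\end{definition}

Whenever we deal with a simple extension, we shall use the following notation. We let $N$ be the kernel of $G(\cT)\to G(\cS)$, and $\fn$ its Lie algebra. As $G(\cT)$ is a closed subgroup of $G(\cS)\times G(M)$ which maps onto both factors, $N$ is a closed normal subgroup of $G(M)$ and
\begin{equation}\label{fibre}
G(\cT)=G(\cS)\times_Q G(M),\qquad Q=G(M)/N .
\end{equation}
Since $Q$ is algebraic, we may fix an object $S\neq 0$ of $\cS$ such that $G(\cS)\to Q$ factors through $G(S)$. Then $N$ is also the kernel of $G(S\oplus M)\to G(S)$.

\begin{lemma}\label{crit}
Let $\cS\subset \cT$ be a simple extension and $\Phi:\cT\to\cU$ a tensor functor which commutes with the fibre functors and restricts to an embedding of $\cS$. If the image $H$ of $G(\cU)$ in $G(\cT)$ contains $N^0$, then $\Phi$ is an embedding.
\end{lemma}

\noindent {\it Proof.} We have $HN=G(\cT)$, since $H$ maps onto $G(\cS)$. So the image of $H$ in any $G(P)$ has finite index and contains $G(P)^0$. As $\cT^f\subset\cS$, we have $N\subset G(\cT)^0$. Hence the image of $H$ contains that of $N$ and equals $G(P)$. \hfill $\Box$

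\subsection{Differential modules}

Let $K$ be a differential field with field of constants $C$ and let $\Gamma=\Gal(\oK|K)$. The constants of $\oK$ are $\oC$, and $\Gamma$ maps onto $\Gal(\oC|C)$. The differential modules $(M,\nabla)$ over $K$ form a Tannakian category $\cD(K)$ over $C$. We endow it with the fibre functor $\rho$ which forgets $\nabla$, so that $G(M)$ is Katz's intrinsic Galois group.

Picard-Vessiot extensions for $M$ correspond to fibre functors $\omega$ of $\langle M\rangle$ over $C$ (\cite{De}, Section 9, and \cite{CHP}, Section 1). The extension attached to $\omega$ is the function field of the torsor of tensor isomorphisms from $K\otimes\omega$ to $\rho$. Its Galois group is the automorphism group of $\omega$, which becomes isomorphic to $G(M)$ over $\oK$.

\begin{lemma}\label{base}
We have $\fg(\oK\otimes M)=\oK\otimes\fg(M)$.
\end{lemma}

\noindent {\it Proof.} The inclusion $\subset$ follows from Proposition \ref{tann}.2. Conversely, let $P$ be a construction on $M$. A submodule of $\oK\otimes P$ comes from a submodule $W$ of $K'\otimes_K P$, for a finite extension $K'|K$. Now $K'$ is itself an object of $\cD(K)$, and $W$ is a subobject of the tensor product of the objects $K'$ and $P$. The group $G(\cD(K))$ acts on $K'$ by algebra automorphisms, so its identity component acts trivially. Hence $G(M)^0$ stabilizes $W$. \hfill $\Box$

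\vspace{0.4cm}
In particular, $M$ is finite if and only if $\oK\otimes M$ has a basis of horizontal vectors. By a \emph{$\Gamma$-module} we shall mean a finite dimensional $\oC$-vector space with a semilinear action of $\Gamma$ in which every vector has an open stabilizer. By Galois descent, the functors
$$M\mapsto V(M):=(\oK\otimes_K M)^{\nabla},\qquad V\mapsto (\oK\otimes_{\oC}V)^{\Gamma}$$
are mutually inverse equivalences between $\cD(K)^f$ and the category of $\Gamma$-modules.

Let $\cT$ be a Tannakian category over $C$ with a fibre functor $\rho$ over $K$. A \emph{connection on $\cT$} is a structure $\nabla$ of differential module on each space $\rho P$, compatible with morphisms and tensor products. It is the same as a tensor functor $\cT\to\cD(K)$ commuting with the fibre functors.

\begin{lemma}\label{lift}
Let $\cS\subset\cT$ be a simple extension. Every connection on $\cS$ extends to a connection $\nabla$ on $\cT$, and $\nabla+B$ is another extension for each $B\in\fn$.
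\end{lemma}

\noindent {\it Proof.} Let $j_0,j_1:K\to K[\varepsilon]$, with $\varepsilon^2=0$, be the $C$-algebra morphisms $j_0(a)=a$ and $j_1(a)=a+a'\varepsilon$. The formula $1\otimes m\mapsto m+\varepsilon\nabla m$ identifies connections with the tensor isomorphisms $j_1^*\rho\to j_0^*\rho$ which are the identity modulo $\varepsilon$. By Proposition \ref{tann}.4, the isomorphisms on $\cT$ which extend a given one on $\cS$ form an $N$-torsor over $K[\varepsilon]$. This torsor is smooth, so its $K$-point given by the identity lifts to $K[\varepsilon]$. The last assertion is clear. \hfill $\Box$

\subsection{Ordinary points}

\begin{definition}\label{enough}
An \emph{ordinary point} of $K$ is a differential embedding of $K$, with dense image, into a field of Laurent series $(F((t)),d/dt)$. We say that $K$ has \emph{enough ordinary points} if, for every subset $\Sigma\subset K$ with $|\Sigma|<|K|$ and every finite extension $K'|K$, there is an ordinary point such that $\Sigma\subset F[[t]]$ and $K'$ embeds over $K$ in $F((t))$.
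\end{definition}

There are then infinitely many such points inducing distinct valuations on $K$, since we may add to $\Sigma$ elements with poles at the points already found. The field $F$ need not be algebraic over $C$.

\begin{proposition}\label{fg}
If $K\neq C$ is finitely differentially generated over $C$, then $K$ has enough ordinary points.
\end{proposition}

\noindent {\it Proof.} We have $|K|=|C|$. We may assume that $K'|K$ is Galois, and we write $K'=K(z)$ with $z'\neq0$. There is a transcendence basis $T$ of $K'|C$, formed by the derivatives of a differential transcendence basis and by finitely many further elements $w_j$, such that $K'=C(T)(\theta)$ for some $\theta$. Choose $0\neq d\in C[T]$ such that the minimal polynomial of $\theta$ has coefficients in $C[T][1/d]$ and invertible discriminant, and such that $A=C[T][1/d,\theta]$ contains the elements
$$w_j',\quad \theta',\quad z,\quad 1/z',\quad 1/(\gamma z-z)\qquad (1\neq\gamma\in\Gal(K'|K)).$$
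Then $A$ is a Krull domain stable under the derivation. It is a polynomial ring over a finitely generated $C$-algebra containing the transcendental element $z$. By Chevalley's theorem, for almost all $c\in C$ the element $z-c$ is not a unit, so it lies in a prime ideal of height one. Different $c$ give different primes, and each element of $\Sigma$ has a pole at finitely many of them. So we can choose $c$ such that the corresponding discrete valuation ring $O$ contains $\Sigma$.

As $(z-c)'$ is a unit, $z-c$ is a uniformizer of $O$. Let $F$ be the residue field. The differential morphism $O\to F[[t]]$, $a\mapsto\sum_n \overline{a^{(n)}}\,t^n/n!$, where the bar denotes the residue class, sends $z-c$ to a uniformizer and is the identity on residue fields. So it identifies the completion of $K'$ with $F((t))$. No $\gamma\neq1$ preserves $O$, because $\gamma z-z$ is a unit. Hence $K$ and $K'$ have the same completion. \hfill $\Box$

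\begin{example}\label{mero}
Let $K$ be the field of meromorphic functions on $\C$ which are real on $\R$. Expansion at a non-real number gives an ordinary point with $F=\C$. A function has countably many poles, and an irreducible polynomial over $K$ splits near all but countably many points. As $|K|=|\C|$, the field $K$ has enough ordinary points.
\end{example}

\section{Reduction to a finite Galois group}\label{finite}

In this section $K$ is an arbitrary differential field.

\begin{theorem}\label{red}
For every differential module $(M,\nabla)$ over $K$, there exists $B\in\fg(M)$ such that $(M,\nabla+B)$ is finite.
\end{theorem}

\noindent {\it Proof.} Put $\fg=\fg(M)$ and, for $B\in\fg$, let $\fg_B$ be the Lie algebra attached to $\nabla+B$. A $\nabla$-submodule of a construction is stable under $B$, hence under $\nabla+B$. So $\fg_B\subset\fg$. By induction on $\dim\fg$, it is enough to find $B$ with $\fg_B\neq\fg$ when $\fg\neq0$.

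Assume first that $\fg$ is not nilpotent, and let $\fc\neq\fg$ be a Cartan subalgebra. By Proposition \ref{tann}.3, $\fg$ is a submodule of $\End(M)$. The map $\fc\to\fg/\fc$ induced by $\nabla$ is $K$-linear, and it is a $1$-cocycle because $\nabla$ is a derivation of the bracket. As $\fc$ is nilpotent and has no nonzero invariants in $\fg/\fc$, we have $H^1(\fc,\fg/\fc)=0$ (\cite{Bou}, VII, \S1.3). So there is $B\in\fg$ with $\nabla x\equiv[x,B]$ modulo $\fc$ for all $x\in\fc$. Then $\fc$ is stable under $\nabla+\ad B$. Hence $\fg_B$ normalizes $\fc$, which gives $\fg_B\subset\fc$.

Assume now that $\fg\neq0$ is nilpotent, so that $[\fg,\fg]\neq\fg$. Working over $\oK$, we consider the set
$$Z=\{B\in\oK\otimes\fg \ :\ \fg_B\subset \oK\otimes[\fg,\fg]\},$$
which is stable under $\Gamma$. We claim that $Z$ is a coset of a $\Q$-vector subspace. The average of a $\Gamma$-orbit in $Z$ will then lie in $Z\cap\fg$, and Lemma \ref{base} will finish the proof.

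We use the theorem of Kolchin and Kovacic (\cite{PS}, Corollary 1.32). It says that a system over $\oK$ with matrix in the Lie algebra of a connected $\oC$-group can be transformed, by a $\oK$-point of this group, into a system with matrix in the Lie algebra of its own Galois group. So, in a suitable basis of $\oK\otimes M$, we have $\nabla=\partial+A$ and $A\in\oK\otimes\Lie G_1=\oK\otimes\fg$, where the connected $\oC$-group $G_1$ is the Galois group. Let $\pi$ be a faithful representation of $G_2=G_1/[G_1,G_1]$, realized as a subquotient of a construction. Then $B\in Z$ if and only if the module $\partial+d\pi(A+B)$ is trivial. By the same theorem, this happens if and only if $d\pi(A+B)=-g'g^{-1}$ for some $g\in G_2(\oK)$. The map $g\mapsto g'g^{-1}$ is a homomorphism on the divisible commutative group $G_2(\oK)$, so its image is a $\Q$-vector space. As $-A\in Z$, the claim follows. \hfill $\Box$

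\section{Differential modules for arbitrary constants}\label{arb}

\subsection{Local Galois groups}

Let $\oF$ be an algebraically closed field, $L=\oF((t))$, and let $N\subset\GL_n$ be a connected algebraic group over $\oF$ with Lie algebra $\fn$. Let $\fs$ be the quotient of $\fn$ by its radical. We fix a Cartan subalgebra of $\fs$ and a system of simple roots. Let $e$ be a sum of nonzero root vectors, one for each simple root. Let $f$ be a sum of nonzero root vectors, one for the lowest root of each simple factor.

\begin{lemma}\label{local}
For $B\in\fn((t))$, let $G_B$ be the intrinsic Galois group of the module $(L^n,d/dt+B)$.
\begin{enumerate}[1.]
\item If $B\in xt^{-1}+\fn[[t]]$ with $x\in\fn$ nilpotent, then $\Lie G_B$ contains $gxg^{-1}$ for some $g\in N(\oF[[t]])$ with $g(0)=1$.
\item If $B\in st^{-2}+\fn[[t]]$, where $s\in\fn$ is semisimple and its eigenvalues span a $\Q$-vector space of dimension $r$, then $G_B$ has rank at least $r$.
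\item If the image of $B$ in $\fs((t))$ lies in $et^{-2}+ft^{-1}+\fs[[t]]$, then every algebraic subalgebra of $L\otimes\fs$ stable under $d/dt+\ad B$ is the Lie algebra of a reductive group.
\end{enumerate}
\end{lemma}

\noindent {\it Proof.} 1. For $z\in\fn$ and $j\geq1$, the gauge transformation $\exp(t^jz)$ adds $(j+\ad x)z$ to the coefficient of $t^{j-1}$ and does not change the lower ones. As $j+\ad x$ is invertible on $\fn$, a convergent product $g$ of such transformations turns the operator into $d/dt+x/t$. The latter has the fundamental matrix $\exp(-x\log t)$ and the Lie algebra $Lx$.

\noindent 2. By the splitting lemma, the module is a direct sum of blocks $d/dt+\lambda t^{-2}+O(t^{-1})$, where the scalar $\lambda$ runs through the eigenvalues of $s$. The character group of its exponential torus is therefore the group generated by these eigenvalues (\cite{PS}, Chapter 3).

\noindent 3. We replace $B$ by its image in $\fs((t))$. For an algebraic subalgebra $\fp$, the Lie algebra of the unipotent radical is $\fp\cap\fp^\perp$, where the orthogonal is taken for the Killing form of $\fs$. It is stable if $\fp$ is. So it suffices to show that there is no nonzero stable subalgebra consisting of nilpotent elements.

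Suppose that $\fv$ is one, of maximal dimension. Its normalizer $\fp$ is algebraic and stable, and $\fp\cap\fp^\perp=\fv$ by maximality. By Morozov's theorem, a subalgebra which is the normalizer of its own unipotent radical is parabolic (\cite{Bou}, VIII, \S10, Theorem 2). So $\fp$ is a proper parabolic subalgebra. Let $J$ be the adjoint group of $\fs$. Since flag varieties are projective, $\fp=\Ad(g)(L\otimes\fp_0)$ for a standard parabolic subalgebra $\fp_0\neq\fs$ and some $g\in J(\oF[[t]])$. The stability of $\fp$ means that $\Ad(g^{-1})B+g^{-1}g'\in L\otimes\fp_0$. Hence
$$\Ad(g^{-1})(e+tf)\in\fp_0[[t]]+t^2\fs[[t]].$$
In particular, $e\in\Ad(g(0))\fp_0$. The regular nilpotent element $e$ lies in only one Borel subalgebra, so $\Ad(g(0))\fp_0$ is standard and equals $\fp_0$. We may thus assume that $g=1+tz+\cdots$ with $z\in\fs$. The coefficient of $t$ gives $f+[e,z]\in\fp_0$. But $[e,z]$ has no component in a lowest root space, and $\fp_0$ omits the lowest root space of some simple factor. This is a contradiction. \hfill $\Box$

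\subsection{Extension of embeddings}

From now on we put $\kappa=|K|$ and fix a set $I$ of cardinality $\kappa$.

\begin{definition}\label{model}
We denote by $\cM(K)$ the category of $\Gamma$-modules $V$ endowed with $\oC$-linear endomorphisms $a_j$, $j\in I$, almost all zero. No compatibility between $\Gamma$ and the $a_j$ is required. Morphisms commute with $\Gamma$ and with the $a_j$, and the $a_j$ act on tensor products by Leibniz's rule.
\end{definition}

This is a Tannakian category over $C$, which depends only on $\kappa$ and on the action of $\Gamma$ on $\oC$. It has the fibre functor $V$ over $\oC$ and the fibre functor $\rho V=(\oK\otimes V)^\Gamma$ over $K$. In this section we regard its objects as finite differential modules $M$ with endomorphisms of $V(M)$. Each $a_j$ lies in the Lie algebra of the automorphism group of $V$, so it vanishes on finite objects. Hence $\cM(K)^f=\cD(K)^f$.

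We call a subcategory of a Tannakian category $\cU$ \emph{small} if it is contained in a subcategory generated by $\cU^f$ and by fewer than $\kappa$ further objects.

\begin{proposition}\label{extD}
Assume that $K$ has enough ordinary points. Let $\cS\subset\cT$ be a simple extension with a fibre functor $\rho$ over $K$. Every embedding of $\cS$ in $\cD(K)$ with small image extends to an embedding of $\cT$.
\end{proposition}

\noindent {\it Proof.} The embedding is a connection on $\cS$. We extend it to a connection $\nabla$ on $\cT$ by Lemma \ref{lift}, and we look for $B\in\fn$ such that $\nabla+B$ is an embedding. Let $U$ be the unipotent radical of $N^0$ and $\fu$ its Lie algebra. Let $r$ be the rank of $N^0$ and $\fs$ the quotient of $\fn$ by its radical.

\vspace{0.2cm}
\noindent {\it Step 1. Choice of the points.} Fix fewer than $\kappa$ modules, including $(\rho S,\nabla)$ and $(\rho M,\nabla)$, which together with the finite modules generate a subcategory containing the image of $\cS$. Let $\Sigma$ be the set of entries of their matrices in some bases. Let $K'|K$ be a finite extension which splits the reductive group $N^0/U$ and contains a number field of degree at least $r$. We shall only use ordinary points $v:K\to F((t))$ which satisfy Definition \ref{enough} for $\Sigma$ and $K'$.

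At such a point, the chosen modules have bases of horizontal vectors. Horizontal vectors therefore define a fibre functor $\omega_v$ of $\langle S,M\rangle$ over $F$ such that $F((t))\otimes\omega_v=F((t))\otimes\rho$, and $\nabla$ becomes $d/dt$. As $N$ is the kernel of $G(S\oplus M)\to G(S)$, the group $N^0$ comes over $F((t))$ from an $F$-subgroup $N_v$ of $\GL(\omega_vM)$. We write $\fn_v$ and $\fu_v$ for the corresponding Lie algebras. In particular, $\fn$, its radical and $\fu$ are stable under $\nabla$.

A Levi subgroup of $N_v$ splits over $F((t))$. It then splits over $F$, because its variety of Borel subgroups is projective and the Galois action on its based root datum is trivial. Moreover $F$ contains a number field of degree at least $r$.

\vspace{0.2cm}
\noindent {\it Step 2. Choice of $B$.} At three distinct points $v_1,v_2,v_3$ we prescribe the polar parts
$$st^{-2},\qquad et^{-1},\qquad et^{-2}+ft^{-1}.$$
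Here $s$ belongs to the Lie algebra of a split maximal torus of $N_{v_1}$, and a basis of the characters takes $\Q$-linearly independent values on it. The elements $e$ and $f$ are taken, as in Lemma \ref{local}, in the derived algebra of a split Levi subgroup at the point in question.

For a $\nabla$-stable subspace $W\subset\fu$, let $W_v\subset\fu_v$ be its space of horizontal vectors at $v$. We choose further distinct points $w_1,\dots,w_m$ and elements $x_l\in\fu_{w_l}$ such that
\begin{equation}\label{span}
x_l\in W_{w_l}\ \text{ for all } l\quad\Longrightarrow\quad W=\fu .
\end{equation}
This is done inductively. The map $W\mapsto W_v$ preserves dimensions and intersections, so there is a smallest $W$ satisfying the conditions imposed so far. If it is not $\fu$, we take a new point $w$ and an element of $\fu_w\setminus W_w$, and the smallest $W$ grows. At $w_l$ we prescribe the polar part $x_lt^{-1}$.

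By weak approximation, there is $B\in\fn$ which, at each of these $m+3$ points $v$, is congruent modulo $\fn_v[[t]]$ to the prescribed polar part.

\vspace{0.2cm}
\noindent {\it Step 3. The Galois group.} Let $H$ be the image of $G(\cD(K))$ in $G(\cT)$ for the connection $\nabla+B$, and put $\fh=\Lie(H\cap N)$. By Lemma \ref{crit}, we have to prove that $\fh=\fn$. The group $H$ is the group of the subcategory of $\cD(K)$ generated by the image of $\cT$, and $H\cap N$ is the kernel of its action on the image of $\cS$. So $\fh$ is stable under $\nabla+\ad B$, by Proposition \ref{tann}.3.

Let $v$ be one of our points and $L=\oF((t))$. Extension of scalars gives a morphism $G(\cD(L))\to H_L$. By the choice of $\Sigma$, every object of $\cS$ becomes a finite module over $L$, so $G(\cD(L))^0$ maps into $(H\cap N)_L$. Thus $(H\cap N)_L$ contains the identity component of the local group $G_B$ of Lemma \ref{local}.

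The point $v_1$ shows that $H\cap N$ contains a maximal torus of $N^0$. Let $H_1$ be the image of $(H\cap N)^0$ in the adjoint group $J$ of $\fs$. It has maximal rank. The point $v_3$ shows that it is reductive. The point $v_2$ shows that its Lie algebra contains, after extension of scalars, a regular nilpotent element of $\fs$. Now a proper connected reductive subgroup of maximal rank of $J$ has a nontrivial centre \cite{BdS}, whereas no semisimple element $\neq1$ of $J$ centralizes a regular nilpotent element. Hence $H_1=J$. Together with the maximal torus, this gives $\fh+\fu=\fn$.

It follows that $W=(\fh\cap\fu)+[\fu,\fu]$ is an ideal of $\fn$. Being stable under $\nabla+\ad B$, it is stable under $\nabla$. At the point $w_l$, the space $L\otimes_K W=L\otimes_F W_{w_l}$ contains an element $gx_lg^{-1}$ with constant term $x_l$, by Lemma \ref{local}.1. So $x_l\in W_{w_l}$, and (\ref{span}) gives $W=\fu$. As $\fu$ is nilpotent, we get $\fh\cap\fu=\fu$, and therefore $\fh=\fn$. \hfill $\Box$

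\begin{proposition}\label{extM}
Let $\cS\subset\cT$ be a simple extension and $\Phi:\cS\to\cM(K)$ an embedding with small image.
\begin{enumerate}[1.]
\item If the underlying functor from $\cS$ to $\Gamma$-modules extends to a tensor functor $V$ on $\cT$, then $\Phi$ extends to an embedding of $\cT$ with underlying functor $V$.
\item If $\cT$ has a fibre functor $\rho$ over $K$ and $\Phi$ commutes with the fibre functors over $K$, then $\Phi$ extends to an embedding of $\cT$ with the same property.
\end{enumerate}
\end{proposition}

\noindent {\it Proof.} 1. We form all groups with respect to the fibre functor $V$. We have to lift the elements $a_j\in\Lie G(\cS)$ to $\Lie G(\cT)$. Almost all of them vanish on $S$, hence in $\Lie Q$. By (\ref{fibre}), they can be lifted so that almost all lifts vanish on $M$. Then almost all of them vanish on any given object of $\cT$. Since the image of $\cS$ is small, fewer than $\kappa$ of the $a_j$ are nonzero on $\cS$. We pick $\dim N$ other indices and take a basis of $\fn$ as the corresponding lifts. The image of $G(\cM(K))$ in $G(\cT)$ then contains $N^0$, and Lemma \ref{crit} applies.

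\noindent 2. The underlying functor of $\Phi$ is a connection on $\cS$ for which all modules are finite. Extend it to a connection $\nabla$ on $\cT$. Then $G(\cD(K))^0$ maps into $N$, so the Lie algebra of the module $(\rho M,\nabla)$ is contained in $\fn$. By Theorem \ref{red}, there is $B\in\fn$ such that $(\rho M,\nabla+B)$ is finite. As $\cS$ and $M$ generate $\cT$, the connection $\nabla+B$ takes its values in $\cD(K)^f$, and we conclude by 1. \hfill $\Box$

\subsection{Structure theorem}

\begin{theorem}\label{structure}
Let $K$ be a differential field with field of constants $C$ and with enough ordinary points, for instance a field $K\neq C$ finitely differentially generated over $C$. There is a $C$-linear tensor equivalence
$$\cD(K)\simeq\cM(K)$$
which commutes with the fibre functors over $K$ and is the identity on finite objects.
\end{theorem}

\noindent {\it Proof.} In both categories, an object is a $K$-vector space with a structure which can be transported along linear isomorphisms. An embedding of a subcategory of one of them into the other keeps the underlying spaces. It is therefore an isomorphism of categories onto its image, and its inverse is again an embedding.

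Each category has at most $\kappa$ isomorphism classes. We list representatives $M_\alpha\in\cD(K)$ and $P_\alpha\in\cM(K)$, for $\alpha<\kappa$. We construct an increasing chain of isomorphisms $\Phi_\alpha$ between subcategories, starting with the identity of $\cD(K)^f=\cM(K)^f$. Given $\Phi_\alpha$, we extend it so that its domain contains $M_\alpha$, by Proposition \ref{extM}.2. We then extend the inverse so that its domain contains $P_\alpha$, by Proposition \ref{extD}. This defines $\Phi_{\alpha+1}$. At limit ordinals we take unions. The domain and the image of $\Phi_\alpha$ are generated by the finite objects and by at most $2|\alpha|<\kappa$ others, so both propositions apply at each step. The union of the $\Phi_\alpha$ is the required equivalence. \hfill $\Box$

\begin{remark}
The theorem says nothing about $\Gamma$ itself. For $K=\Q(x)$, it reduces the structure of $\cD(K)$ to ordinary Galois theory, but it does not tell which finite groups occur. For real closed constants $\Gamma$ is known, and we can go further.
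\end{remark}

\section{Function fields with real closed constants}\label{realsec}

In this section $C$ is real closed, $\oC=C(i)$, and $K$ is a function field in one variable over $C$, with a derivation whose field of constants is $C$. We denote by $X$ the profinite space of orderings of $K$, which is empty if $K$ is not real. We fix a set $Y$ of cardinality $\kappa=|C|$ and an element $y_0\in Y$.

\subsection{Real free categories}

We first recall the structure of $\Gamma$. For $C(x)$ it is given in \cite{KN} and \cite{HJ1}. For its finite extensions it is given in \cite{HJ2}; see also \cite{Ha} for the non-real ones.

\begin{theorem}\label{HJ}
The group $\Gamma$ is the profinite free product of groups of order two indexed by $X$ and of a free profinite group of rank $\kappa$. That is, there are involutions $\sigma_\xi$, continuous in $\xi\in X$, and elements $g_y$, $y\in Y$, converging to $1$, with the following property. For any finite group, every choice of images of the $\sigma_\xi$, of order at most two and locally constant in $\xi$, and of images of the $g_y$, almost all trivial, extends uniquely to a continuous homomorphism on $\Gamma$. The fixed field $K_\xi$ of $\sigma_\xi$ is a real closure of $K$ for the ordering $\xi$.
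\end{theorem}

Each $\sigma_\xi$ acts on $\oC$ by conjugation, and so do finitely many $g_y$. If $X\neq\emptyset$, we multiply these $g_y$ by some $\sigma_\xi$ and so assume that all $g_y$ fix $i$. If $X=\emptyset$, we assume in the same way that $g_{y_0}$ is the only one which moves $i$.

\begin{definition}\label{free}
We denote by $\cR(X,Y)$ the category of finite dimensional $\oC$-vector spaces $V$ endowed with
\begin{enumerate}
\item antilinear involutions $\sigma_\xi$, $\xi\in X$, locally constant in $\xi$;
\item bijections $g_y$, $y\in Y$, almost all equal to the identity. They are linear, except that $g_{y_0}$ is antilinear if $X=\emptyset$.
\end{enumerate}
Morphisms are the linear maps commuting with these operators, and the operators act diagonally on tensor products.
\end{definition}

This is a Tannakian category over $C$, with the fibre functor $V$ over $\oC$. The group $G(V)$ is the Zariski closure of the group of those words in the operators which are linear. Indeed, these words are tensor automorphisms. Conversely, let $W$ be a subspace of a construction $P$ which is stable under them, and let $\tau$ be an antilinear operator. The sum of two copies of the unit object has a basis $e_1,e_2$ exchanged by all antilinear operators. Then $W\otimes e_1+\tau W\otimes e_2$ is a subobject of $P\oplus P$, so $W$ is stable under $G(V)$.

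In particular, $V$ is finite if and only if its operators generate a finite group. By Theorem \ref{HJ}, the finite objects of $\cR(X,Y)$ are exactly the $\Gamma$-modules.

In $\cM(K)$ the operators $\sigma_\xi$ and $g_y$ always generate a finite group, whereas in $\cR(X,Y)$ they are arbitrary. The next lemma bridges this difference. It adapts an argument of Borel and Serre \cite{BS}.

\begin{lemma}\label{inv}
Let $V$ be a finite dimensional $\oC$-vector space and $N\subset\GL(V)$ an algebraic group. Let $E$ be a group of linear and antilinear bijections of $V$ which contains $N(\oC)$ as a normal subgroup of finite index, and let $\sigma_1,\dots,\sigma_m\in E$ be antilinear involutions. There is a finite subgroup $E_0$ such that $E=N(\oC)E_0$ and $E_0$ contains an $N(\oC)$-conjugate of each $\sigma_l$.
\end{lemma}

\noindent {\it Proof.} We identify algebraic groups with their $\oC$-points, and we may assume $N$ connected. Conjugation by $\sigma_l$ defines a $C$-structure on $N$, so $\sigma_l$ normalizes a maximal torus. As maximal tori are conjugate, we may assume that all $\sigma_l$ normalize the same maximal torus $T$. For the same reason, the normalizer of $T$ in $E$ maps onto $E/N$. We replace $E$ by this normalizer and $N$ by the centralizer of $T$ in $N$. Then $N=T\times U$ with $U$ unipotent.

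Let $\mu$ be the torsion subgroup of $T$. The group $N/\mu$ has a finite series of subgroups, normal in $E/\mu$, whose quotients are $\Q$-vector spaces. A finite group has trivial $H^1$ and $H^2$ with such coefficients. By induction along the series, $N/\mu$ has a complement in $E/\mu$, and every finite subgroup of $E/\mu$ is conjugate under $N/\mu$ to a subgroup of this complement. The inverse image of the complement in $E$ is locally finite, maps onto $E/N$ and contains a conjugate of each $\sigma_l$. A suitable finitely generated subgroup of it is the required $E_0$. \hfill $\Box$

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $K$ be a differential field which is a function field in one variable over its real closed field of constants $C$. Let $X$ be the space of orderings of $K$ and $Y$ a set of cardinality $|C|$.
\begin{enumerate}[1.]
\item There is a $C$-linear tensor equivalence $\cD(K)\simeq\cR(X,Y)$.
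\item It can be chosen with the following property. Let the module $M$ correspond to $V$ and let $\xi\in X$. The Picard-Vessiot extension for $M$ given by the fibre functor $\omega_\xi:V\mapsto V^{\sigma_\xi}$ is the real Picard-Vessiot extension to which the ordering $\xi$ extends. Its Galois group is the Zariski closure of the group of linear words in the operators of $V$, with the $C$-structure given by $\sigma_\xi$.
\end{enumerate}
\end{theorem}

\noindent {\it Proof.} 1. By Proposition \ref{fg} and Theorem \ref{structure}, it suffices to compare $\cM=\cM(K)$ with $\cR=\cR(X,Y)$. We regard the objects of both as $\oC$-vector spaces with operators, and we form all groups with respect to the fibre functor $V$. On both categories the $\sigma_\xi$ and $g_y$ are linear or antilinear tensor automorphisms of $V$.

Let $\cS$ be a subcategory of one of the two categories. A \emph{marked embedding} of $\cS$ into the other is an embedding $\Phi$ which keeps the underlying spaces, together with elements $p_\xi\in G(\cS)(\oC)$, $\xi\in X$. We require that, for each object $P$, the action of $p_\xi$ on $P$ be locally constant in $\xi$ and
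\begin{equation}\label{mark}
\sigma_\xi|_{\Phi(P)}=p_\xi\,\sigma_\xi|_P\,p_\xi^{-1}.
\end{equation}
The inverse of a marked embedding is marked by the $p_\xi^{-1}$, and the union of a chain of marked embeddings is marked. The identity of $\cM^f=\cR^f$ is marked by $p_\xi=1$. Both categories have at most $\kappa$ isomorphism classes. So the induction in the proof of Theorem \ref{structure} gives a marked equivalence, once we prove the following claim.

\vspace{0.2cm}
\noindent \emph{If $\cS$ contains all finite objects and $\cT=\langle\cS,M\rangle$, every marked embedding of $\cS$ with small image extends to a marked embedding of $\cT$.}

\vspace{0.2cm}
Let $\sigma'_\xi$ and $g'_y$ be the tensor automorphisms of $V|_{\cS}$ induced by the operators of the target category. We first extend them to $\cT$. By (\ref{fibre}), a set-theoretic section of $G(M)(\oC)\to Q(\oC)$ which sends $1$ to $1$ provides a lift to $G(\cT)$ of each element of $G(\cS)(\oC)$. The action of the lift on $M$ depends only on the action of the element on $S$. We lift in this way the $p_\xi$ and the linear $g'_y$, and we put $\sigma'_\xi=p_\xi\sigma_\xi p_\xi^{-1}$ on $\cT$. If $X=\emptyset$, we write $g'_{y_0}=hg_{y_0}$ with $h\in G(\cS)(\oC)$ and we lift $h$.

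On each object of $\cT$, the $p_\xi$ are locally constant and almost all $g'_y$ are trivial. We remain free to multiply the $p_\xi$, in a locally constant way, and finitely many $g'_y$ by elements of $N(\oC)$. We now distinguish the two directions.

\vspace{0.2cm}
\noindent {\it The target is $\cR$.} The operators $\sigma'_\xi$ and $g'_y$ already define a functor $\cT\to\cR$. The group $N^0$ is generated by finitely many subgroups $N_l$ isomorphic to the additive or the multiplicative group, and each $N_l$ is the Zariski closure of the group generated by an element $n_l$. As the image of $\cS$ is small, all but fewer than $\kappa$ of the $g'_y$ act trivially on $S$ and with finite order on each object of $\cS$. We choose distinct such indices $y_l$ and we multiply $g'_{y_l}$ by $n_l$, so that it acts on $M$ as $n_l$.

Let $Z_l$ be the closed subgroup of $G(\cT)$ generated by $g'_{y_l}$. Its image in $G(\cS)$ is profinite, so $Z_l^0\subset N$. Its image in $G(M)$ is the connected group $N_l$, so $Z_l^0=N_l$. Hence the image of $G(\cR)$ in $G(\cT)$ contains $N^0$, and our functor is an embedding by Lemma \ref{crit}.

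\vspace{0.2cm}
\noindent {\it The target is $\cM$.} Let $E$ be the group of bijections of $V(M)$ generated by $N(\oC)$, the $\sigma'_\xi$ and the $g'_y$. These operators normalize $N(\oC)$, and they generate a finite group on $V(S)$. A word in them which acts trivially on $V(S)\neq0$ is linear. It is then an element of $G(\cT)(\oC)$ with trivial image in $Q$, so it acts on $V(M)$ as an element of $N(\oC)$. Thus $N(\oC)$ has finite index in $E$.

The $\sigma'_\xi$ induce only finitely many involutions of $V(M)$, and we apply Lemma \ref{inv} to them. After multiplying the $p_\xi$ and finitely many $g'_y$ by suitable elements of $N(\oC)$, all $\sigma'_\xi$ and $g'_y$ act on $V(M)$ through the finite group $E_0$. They then generate a finite group on every object of $\cT$. By Theorem \ref{HJ}, they define a tensor functor from $\cT$ to $\Gamma$-modules which extends the given one on $\cS$. Proposition \ref{extM}.1 turns it into an embedding of $\cT$ in $\cM$, which is marked by construction. This proves the claim.

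\vspace{0.2cm}
\noindent 2. By (\ref{mark}), $p_\xi$ is an isomorphism between the fibre functors $V^{\sigma_\xi}$ of $\cM$ and of $\cR$. On $\cM$ we have
$$K_\xi\otimes_C V^{\sigma_\xi}=(\oK\otimes_{\oC}V)^{\sigma_\xi}=K_\xi\otimes_K\rho V,$$
and the equivalence of Theorem \ref{structure} preserves $\rho$. So the torsor of isomorphisms from $K\otimes\omega_\xi$ to $\rho$ on $\langle M\rangle$ has a $K_\xi$-point. As it is a smooth integral $K$-variety, the ordering $\xi$ extends to its function field, which is the Picard-Vessiot extension given by $\omega_\xi$. By \cite{CHP}, Theorem 1.2, there is only one such extension up to isomorphism. The description of its group follows from that of $G(V)$. \hfill $\Box$

\vspace{0.4cm}
The real Picard-Vessiot extensions attached to different orderings are thus as independent as continuity allows.

\begin{corollary}\label{forms}
Assume that $K$ is real. Let $G$ be a linear algebraic group over $C$ and $\xi\mapsto c_\xi$ a locally constant map from $X$ to $H^1(C,G)$. There is a Picard-Vessiot extension of $K$ with group $G$ whose twist by $c_\xi$ is, for every $\xi$, the real Picard-Vessiot extension attached to $\xi$.
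\end{corollary}

\noindent {\it Proof.} Represent the classes by cocycles $c_\xi\in G(\oC)$, locally constant in $\xi$. Choose elements $g_y\in G(\oC)$, almost all trivial, which generate a Zariski dense subgroup (\cite{PS}, Lemma 5.13). For a representation $V_0$ of $G$, let $\sigma_\xi$ be the conjugation of $\oC\otimes V_0$ followed by $c_\xi$. By Proposition \ref{tann}.1, this embeds the category of representations of $G$ in $\cR(X,Y)$. The functor $\omega_\xi$ restricts to the twist of the forgetful functor by $c_\xi$. \hfill $\Box$

\begin{corollary}\label{nonreal}
Assume that $K$ is not real. Every finitely generated Tannakian category over $C$ is equivalent to $\langle M\rangle$ for a differential module $M$ over $K$. The module corresponding to an object $V$ of $\cR(\emptyset,Y)$ has a Picard-Vessiot extension if and only if the coset $G(V)(\oC)\,g_{y_0}$ contains an element of square one.
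\end{corollary}

\noindent {\it Proof.} A finitely generated category has a fibre functor $V$ over $\oC$, which is unique up to isomorphism. So $V$ is isomorphic to its conjugate, that is, it has an antilinear tensor automorphism. We take it as $g_{y_0}$, and we let finitely many other $g_y$ generate a Zariski dense subgroup of the automorphism group of $V$. This gives an embedding in $\cR(\emptyset,Y)$. By descent, the fibre functors over $C$ come from the antilinear tensor automorphisms of square one. \hfill $\Box$

\begin{corollary}
For a given real closed field $C$, the function fields in one variable with field of constants $C$ have exactly two categories of differential modules, up to $C$-linear tensor equivalence. One belongs to all the real fields and the other to all the non-real ones.
\end{corollary}

\noindent {\it Proof.} By \cite{HJ2}, the real fields have isomorphic groups $\Gamma$. Their spaces $X$, being the spaces of conjugacy classes of involutions, are homeomorphic. The category $\cR(X,Y)$ is neutral if $X\neq\emptyset$. It is not neutral if $X=\emptyset$, by Corollary \ref{nonreal}. \hfill $\Box$

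\begin{example}
For the equation $z'=z/(2x)$ over $\R(x)$ we have $V=\C\sqrt{x}$. The involution $\sigma_\xi$ fixes $\sqrt{x}$ if $x$ is positive for $\xi$, and it fixes $i\sqrt{x}$ otherwise. We recover the two real Picard-Vessiot extensions $\R(\sqrt{x})$ and $\R(\sqrt{-x})$ found in \cite{CHS}.
\end{example}

\begin{example}
Seidenberg's field is $K=\R(a,a')$ with $4a^2+a'^2=-1$, and his equation is $z''+z=0$. The element $u=a'+2ia$ satisfies $u'=2iu$, and its conjugate is $-1/u$. So the module is finite, $V$ is spanned by $\sqrt{u}$ and $1/\sqrt{u}$, and $G(V)=\{\pm1\}$. We have $g_{y_0}(\sqrt{u})=\pm i/\sqrt{u}$, hence $(\pm g_{y_0})^2=-1$, and there is no Picard-Vessiot extension. By Corollary \ref{nonreal}, every other non-neutral finitely generated Tannakian category over $\R$ occurs over the same field.
\end{example}

\begin{remark}
If $C$ is algebraically closed, then $\Gamma$ is free of rank $|C|$, by Douady's theorem. The proof of Theorem \ref{main}, with all antilinear operators omitted, then gives the theorem of Feng and Wibmer \cite{FW}. In the real case, the passage from Theorem \ref{structure} to Theorem \ref{main} depends on the fact that an involution normalizes a maximal torus. Lemma \ref{inv} fails for general finite subgroups: no finite subgroup of $\mathrm{PGL}_2(\C)$ contains both an icosahedral group and an element of order seven.
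\end{remark}

\end{document}
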